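# Learning to Play Bayesian Stackelberg Games with Correlated Followers: A Sharp Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

A leader with $L$ actions repeatedly commits to a mixed strategy against $n$ followers, each with one of $K$ private types, and sees only their best responses. The known regret bounds for this problem are exponential in $n$ or in $L$. We determine how much correlation among the types the leader can tolerate before an exponential cost becomes necessary.

Let the types follow an unknown Markov random field on a known network of maximum degree $d$, with interactions of strength at most $\beta>0$. If $(d-1)\tanh\beta<1$, the worst-case number of rounds needed to reach a small constant average regret is $n^{\Theta(\log K)}$ for $K\le n$, however large $L$ is. If $(d-1)\tanh\beta>1$, it is $K^{\Theta(n)}$. The tree uniqueness threshold of statistical physics is thus the boundary between polynomial and exponential learning, and this holds without any complexity assumption. When no network is given, a similar transition occurs at weighted degree $1$. For fixed $d$ and small $\beta$, the best exponent of $T$ in a regret bound polynomial in the size parameters is $1-1/\big(2+\Theta(\log K/\log(1/\beta))\big)$. In particular, arbitrarily weak correlation rules out $\mathrm{poly}(n,K,L)\sqrt T$ regret, which answers a question of Personnat, Lin, Hossain and Parkes.

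## 1 Introduction

In a Stackelberg game, one player announces a strategy and the others react to it. A platform setting a policy for its users is a typical case, as is a defender scheduling patrols. The best announcement depends on the followers' preferences, which the Bayesian model describes by a prior over private types (Conitzer & Sandholm, 2006). A leader who does not know this prior has to learn from repeated play.

Personnat et al. (2026) studied this learning problem with many followers. When types are revealed after each round, they obtain regret $\widetilde O(\sqrt{LT})$ for every prior. When only actions are revealed, and each follower has $A$ actions, their bound is $\widetilde O(\min\{K^n,\sqrt{n^LK^LA^{2L}L}\}\sqrt T)$. They ask whether $\mathrm{poly}(n,K,L)\sqrt T$ is possible.

Behind this question lies a broader one: in which large populations can a leader learn from behavior alone? Each strategy reveals a different coarse view of the type profile, and there can be exponentially many views. Learning is fast only if a few views predict all the others. Whether they do depends on how the types are correlated.

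**Our Contributions:** We answer the broader question for pairwise Markov random fields, a standard model of dependent types. A single parameter $\kappa$ measures the dependence, and the cost of learning jumps at $\kappa=1$ (Table 1).

Section 3 shows that for $\kappa<1$, the response to any strategy is governed by connected groups of $O(\log n)$ followers. Section 4 turns this into a regret bound that is independent of $L$ and $A$, and gives a polynomial-time procedure for learning to simulate the followers. It also proves a lower bound that matches the learning time up to a constant in the exponent. Section 5 shows that for every $\kappa>1$, there are games in which the optimal strategy earns almost $1$ per round while every learner earns almost $0$ for $K^{\Omega(n)}$ rounds.

**Table 1:** Worst-case number of rounds needed for average regret $\varepsilon$ under action feedback, for $2\le K\le n$. The parameters $d$, $\kappa$ and $\varepsilon\le 1/12$ are fixed.

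| Class of priors | $0<\kappa<1$ | $\kappa>1$ |
|---|---|---|
| Network priors, $\kappa=(d-1)\tanh\beta$ | $n^{\Theta(\log K)}$ | $K^{\Theta(n)}$ |
| Unstructured priors of weighted degree at most $\kappa$ | $n^{\Theta(\log n)}$ | $K^{\Theta(n)}$ |

**Related Works:** Balcan et al. (2015) study online commitment against one follower of varying type, and Bollini et al. (2026) allow that follower's payoffs to be unknown. For many agents, Bernasconi et al. (2023) and Personnat et al. (2026) use linear bandits of dimension $K^n$. This gives the upper bounds in the last column of Table 1. Markov random fields appear as priors in mechanism design in Brustle et al. (2020), Cai & Oikonomou (2021) and Livanos et al. (2024). In those works the designer knows the prior or sees complete samples.

The uniqueness threshold is known as a *computational* boundary for approximate counting (Weitz, 2006; Sly, 2010; Sly & Sun, 2014). Bento & Montanari (2009) relate it to the failure of particular structure-learning algorithms. Here it is a statistical boundary that applies to all algorithms.

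Our upper bound uses the interpolation method of Barvinok (2016) and the connected expansion of Patel & Regts (2017). Related zero-free regions appear in Shao & Sun (2021), Barvinok (2024) and Shao & Shi (2026). We prove the one we need by combining Weitz's vertex splitting with an angular form of the contraction of Birkhoff (1957). Our first algorithm is optimistic maximum likelihood (Liu et al., 2023). Its analysis uses low-dimensional witnesses (Sun et al., 2019) and a counting argument of Russo & Van Roy (2013).

Our lower bounds draw on three known ideas. Phases of a random graph can store bits (Sly, 2010), latent spins can simulate parities (Bresler et al., 2019), and random noisy three-variable parities look uniform on small sets of coordinates (see Alekhnovich, 2003).

## 2 Model

**Multi-Follower Bayesian Stackelberg Game:** We use the model of Personnat et al. (2026). The leader picks $x$ from the simplex $\mathcal X$ over $L$ actions. Follower $i\in[n]$ has a type $\theta_i\in\Theta=[K]$ and chooses an action $a_i\in\mathcal A=[A]$. The utilities $u(\ell,a)$ of the leader and $v_i(\ell,a_i,\theta_i)$ of the followers are known, lie in $[0,1]$, and extend linearly from leader actions $\ell$ to strategies $x$.

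Follower $i$ plays $w_i^x(\theta_i)\in\arg\max_{a_i}v_i(x,a_i,\theta_i)$. Ties are broken by a known rule. In all our lower bounds, this rule favors the leader. Write $W^x(\theta)=(w_1^x(\theta_1),\dots,w_n^x(\theta_n))$. For a prior $\mu$ on $\Theta^n$, let $\mu^x$ be the law of $W^x(\theta)$, and let $U_\mu(x)=\mathbb E_{a\sim\mu^x}u(x,a)$.

**Correlated Types:** A *pairwise Markov random field* on a graph $G=([n],E)$ is a prior

$$\mu(\theta)\ \propto\ \prod_{i}\lambda_i(\theta_i)\,\exp\Big(\sum_{ij\in E}J_{ij}(\theta_i,\theta_j)\Big).$$

The *fields* $\lambda_i$ are arbitrary nonzero vectors with nonnegative entries. The *interactions* $J_e$ are real, and we write $\beta_e=\max|J_e|$.

**Definition 2.1 (Classes of Priors).**

- *Network priors.* The leader knows $G$, which has maximum degree at most $d$ for some $d\ge3$, and $\beta_e\le\beta$ for every edge. We set $\kappa=(d-1)\tanh\beta$ and $D=d+1$.
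- *Unstructured priors.* The graph $G$ is complete, and $\sum_{e\ni i}\beta_e\le\kappa$ for every $i$. We set $D=n$.

In both cases the leader knows the class, but not the fields or the interactions.

**Online Learning Model:** In round $t$ the leader plays $x^t$, a fresh profile $\theta^t\sim\mu$ is drawn, and the leader observes $a^t=W^{x^t}(\theta^t)$. The regret is $\mathrm{Reg}(T)=\sum_{t\le T}\big(\sup_xU_\mu(x)-U_\mu(x^t)\big)$.

**Definition 2.2 (Learning Time).** $T^*(\varepsilon)$ is the least $T\ge1$ such that every game with $n$ followers and $K$ types, on every admissible graph, has an algorithm with $\mathbb E\,\mathrm{Reg}(T)\le\varepsilon T$ for all priors in the class.

## 3 Locality of Best Responses: An Analytic Perspective

The actions do not form a Markov random field on $G$. A follower whose action hides their type passes dependence on to their neighbors. Decay of correlations would let us restrict attention to balls of radius $\Theta(\log n)$, but such a ball may contain every follower. We need connected sets of logarithmic *size*.

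We obtain them by scaling the interactions by a complex number. Let

$$Z(z)=\sum_\theta\prod_i\lambda_i(\theta_i)\exp\Big(z\sum_{ij\in E}J_{ij}(\theta_i,\theta_j)\Big),$$

and let $Z_{i,c}(z)$ be the same sum restricted to $\theta_i=c$. Call $J$ *$\kappa$-weak* if, for every vertex $i$ and edge $e_0\ni i$,

$$\sum_{e\ni i}\beta_e\le2\kappa\qquad\text{and}\qquad\sum_{e\ni i,\ e\ne e_0}\tanh\beta_e\le\kappa .$$

When $\kappa<1$, both of our classes are $\kappa$-weak. For network priors, this is because $\tanh\beta<1/2$ implies $\beta\le1.1\tanh\beta$.

**Lemma 3.1.** For every $\kappa\in(0,1)$ there is $\delta=\delta(\kappa)>0$ with the following property. For all $K$, all $\kappa$-weak interactions, all fields, and all $z$ in $\Omega=\{|\mathrm{Re}\,z|<1+\delta,\ |\mathrm{Im}\,z|<\delta\}$, we have $Z(z)\neq0$ and $\sum_c|Z_{i,c}(z)|\le2|Z(z)|$ for every $i$.

Conditioning on a follower's action only changes that follower's field. Lemma 3.1 therefore applies after any observation.

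Fix $x$, and let $p_i^\mu(a)\in\mathbb R^{\mathcal A}$ be the conditional law of the $i$th action given $a_1,\dots,a_{i-1}$ under $\mu^x$. Let $\mathcal S_k(i)$ be the family of connected vertex sets that contain $i$ and have at most $k+1$ vertices. Each such set is traced by a walk from $i$ with $2k$ steps, with pauses allowed. Hence $|\mathcal S_k(i)|\le D^{2k}$.

**Lemma 3.2 (Locality).** For every $\kappa\in(0,1)$ there is $r=r(\kappa)\in(0,1)$, with $r=O(\kappa)$, such that the following holds. For every prior $\mu$ in either class, every $x$ and $i$, and every $k\ge0$, there is a function

$$\tilde p_i^\mu(a)=\sum_{S\in\mathcal S_k(i)}F_S\big(a_{S\cap[i-1]}\big)\in\mathbb R^{\mathcal A},\qquad\|F_S(\cdot)\|_1\le\frac{2^{k+1}}{1-r},$$

that satisfies $\|\tilde p_i^\mu(a)-p_i^\mu(a)\|_1\le\eta_k:=2r^{k+1}/(1-r)$ on the support of $\mu^x$.

Both lemmas are proved in Appendix A.

## 4 Below the Threshold

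### 4.1 Learning Algorithms and Upper Bounds

**Regret Minimization:** Our first algorithm keeps the priors that explain the observed actions and plays for the most favorable one. It uses a finite subset $\mathcal M$ of the class. The members of $\mathcal M$ have full support, and every prior in the class is within total variation distance $T^{-2}$ of one of them. Appendix B.2 constructs such a set.

> **Algorithm 1: Optimistic Likelihood for Action Feedback**
>
> Set $\gamma=\log(T|\mathcal M|)$. In each round $t$:
>
> 1. Compute $\Lambda_t(\nu)=\sum_{s<t}\log\nu^{x^s}(a^s)$ for each $\nu\in\mathcal M$.
> 2. Let $\mathcal M_t=\{\nu\in\mathcal M:\Lambda_t(\nu)\ge\max\Lambda_t-\gamma\}$.
> 3. Choose $(x^t,\nu_t)\in\mathcal X\times\mathcal M_t$ maximizing $U_\nu(x)$ to within $1/T$, and play $x^t$.

The difficulty is that exponentially many priors might each be refuted only by a strategy of their own. Locality rules this out, because every error is detected by a test function from one small space.

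Let $\mathcal V_k\subseteq\mathbb R^{\Theta^n}$ be spanned by the functions of $\theta_S$, for $S\in\bigcup_i\mathcal S_{2k}(i)$. This space does not depend on $x$, and $\dim\mathcal V_k\le nK(DK)^{4k}$. For a fixed true prior $\mu$, define

$$h(x,\nu)^2=\sum_i\mathbb E_{\mu^x}\|p_i^\mu-p_i^\nu\|_2^2\le 2n,\qquad H(x,\nu)^2=\sum_a\Big(\sqrt{\mu^x(a)}-\sqrt{\nu^x(a)}\Big)^2 .$$

**Lemma 4.1 (Witness).** Let $\kappa<1$, let $\mu,\nu$ be priors in the class with full support, and suppose $h=h(x,\nu)$ satisfies $h^2\ge20n\eta_k$. Then some $g\in\mathcal V_k$ has $\|g\|_\infty\le3n$ and

$$\langle\mu-\nu,g\rangle\ge h^2/2,\qquad|\langle\mu-\nu',g\rangle|\le4\sqrt n\,h\,H(x,\nu')+3nH(x,\nu')^2\quad\text{for every prior }\nu'.$$

A dimension argument now bounds the number of rounds with large $h$. Balancing $\dim\mathcal V_k$ against $\eta_k$ gives the following bound. The proofs are in Appendices B.1 and B.2.

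**Theorem 4.1.** Let $0<\kappa<1$ and $\alpha=8\log(DK)/\log(1/r(\kappa))$. In every game and for every prior in the class, Algorithm 1 satisfies

$$\mathbb E\,\mathrm{Reg}(T)=O\Big(n^3K^2\,T^{\,1-\frac1{2+\alpha}}\log^2(nKT)\Big),$$

where the constant depends only on $\kappa$.

**Efficient Learning:** Algorithm 1 is not computationally efficient, and optimal commitment is NP-hard even for a known prior (Conitzer & Sandholm, 2006). The learning step itself can be done in polynomial time, however, leaving only an offline optimization.

**Theorem 4.2.** Fix $K$, $A$ and network parameters $d,\beta$ with $0<\kappa<1$. Suppose the followers have rational utilities and break ties by fixed orders on their actions. There is an algorithm that plays $\mathrm{poly}(n/\varepsilon)$ strategies, chosen in advance and without reference to $u$. With probability at least $1-\varepsilon$, it can afterwards sample, for every rational $x$, from a law within total variation distance $\varepsilon$ of $\mu^x$. Both phases take time polynomial in $n$, $1/\varepsilon$ and the bit length of $(v_i)_i$ and $x$.

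The algorithm tries every feasible response pattern of every small connected group. It then fits the expansion of Lemma 3.2 by least squares (Appendix B.3).

### 4.2 Lower Bound

Both the exponent $\log K$ and the departure from $\sqrt T$ are necessary. In the next statement, put $\beta=\kappa/3$ for unstructured priors.

**Theorem 4.3.** There is an absolute constant $c>0$ such that the following holds for all $\beta>0$, $n\ge n_0(\beta)$, $K\ge2$ and $\varepsilon\in[e^{-n^{1/4}},1/12]$. Let

$$\alpha'=\frac{c\log K}{\log(2+1/\beta)}\ \text{ for network priors},\qquad\alpha'=\frac{c\log(nK)}{\log(2+1/\beta)}\ \text{ for unstructured priors}.$$

There is a game with $L\le nK$ and $A<2K$ in which, for all $T\le\varepsilon^{-2}(n/\varepsilon)^{\alpha'}$, every algorithm has $\mathbb E\,\mathrm{Reg}(T)>\varepsilon T$ for some prior in the class.

**Corollary 4.1.** Fix $K\ge2$, $d\ge3$ and $\beta>0$. Any regret bound $\mathrm{poly}(n,L,A)\,T^{\omega}$ for network priors has $\omega\ge1-1/(2+\alpha')>1/2$.

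*Proof.* Take $\varepsilon=e^{-n^{1/4}}$ and $T=\lfloor\varepsilon^{-2-\alpha'}\rfloor$. The regret is $\Omega(T^{1-1/(2+\alpha')})$, while $n$, $L$ and $A$ are polylogarithmic in $T$. ∎

For fixed $d$ and small $\beta$, the bound $r=O(\kappa)$ gives $\alpha=O(\alpha')$. Theorem 4.1 and Corollary 4.1 therefore yield the exponent stated in the abstract.

Theorem 4.3 is proved in Appendix B.5. It uses two constructions that we also need in Section 5.

**The Inspection Game:** There are $R$ copies of $m$ *sites*, and each site of each copy has $q$ followers called *reporters*. Reporters have types in $\mathbb F_2^b$, where $b=\lfloor\log_2K\rfloor$. All other followers are *spins*. They have types $\pm1$ and a strictly dominant action $\bot$. Unused types get field weight zero.

A *view* is a pair $o=(l,\chi)$, where $l\in[q]$ and $\chi:\mathbb F_2^b\to\{\pm1\}$ is a nontrivial character. The set $\mathcal Q$ of views has size $q(2^b-1)\ge qK/3$. The leader's action set is $[m]\times\mathcal Q$.

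Reporter $l$ at site $j$ either plays $\bot$, for utility $0$, or reports a pair $(\chi,y)$ with $y=\pm1$. If $y$ is not the value of $\chi$ on the reporter's type, the utility is $-2$. Otherwise, with $o=(l,\chi)$, it is

$$x(j,o)-\sum_{o'\ne o}x(j,o')-\frac1{2m}.$$

These utilities are affine in $x$, so they come from payoff tables, which we rescale to $[0,1]$. Ties are broken in favor of reporting.

At each site, at most one view has nonnegative utility, since any two of these expressions have a negative sum. Thus $x$ selects a word $\tau(x)\in(\mathcal Q\cup\{\bot\})^m$, the same in all copies. Every word $\tau\in\mathcal Q^m$ is selected by the uniform strategy on $\{(j,\tau_j)\}_j$.

If every site of every copy has exactly one report, the leader receives $\Phi(y)\in\{0,1\}$, a function of the reported bits. Otherwise the leader receives $0$, so the tie-breaking rule favors the leader. Note that $L\le nK$ and $A<2K$.

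A prior is *keyed to* $\sigma\in\mathcal Q^m$ if two conditions hold. First, the reporters' fields are uniform on $\mathbb F_2^b$. Second, if $\sigma_j=(l,\chi)$, then the interactions involve the reporters at site $j$ of each copy only through the value of $\chi$ on the type of reporter $l$. We call this value the *true bit*.

**Lemma 4.2.** Under a prior keyed to $\sigma$, sites with $\tau_j(x)=\sigma_j$ report their true bits. All other reported bits are fair, and are independent of each other and of the true bits.

*Proof.* Given the spins and the true bits, the reporters' types are independent and uniform subject to those bits. A nontrivial character is balanced on $\mathbb F_2^b$, and also on each level set of any other nontrivial character. Each site of each copy produces at most one report. ∎

In the *null experiment*, all reported bits are independent and fair. Its law does not depend on $\sigma$.

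**Parity Gadgets:** The second construction produces an exact parity interaction from arbitrarily weak pairwise interactions of degree three. It is proved in Appendix B.4.

**Lemma 4.3.** There is an absolute constant $\vartheta_0\in(0,1/2]$ such that, for every $\vartheta\in(0,\vartheta_0]$, some $\rho\in[\vartheta^{12},1)$ has the following property. For each $m\ge3$, there is a system of at most $26m$ spins of degree at most $3$, attached by one edge to each of $m$ terminals $t_1,\dots,t_m\in\{\pm1\}$. All its edges have $\tanh\beta_e=\vartheta$. Summing out its spins leaves a weight proportional to $1+\rho^{m-2}t_1\cdots t_m$.

## 5 Above the Threshold

For $\kappa>1$, a group of followers can store a bit that is readable in arbitrarily many places. Call a graph of spins a *magnet* if its weight is $\exp(\beta\sum_{uv}s_us_v)$, with uniform fields.

**Lemma 5.1.** Suppose $(d-1)\tanh\beta>1$. There are $c_0,C_0>0$ such that, for every $P\ge0$, some magnet has maximum degree at most $d$, at most $C_0(P+1)$ vertices, and the following property. There are a $\pm1$-valued function $\zeta$ of its spins and $P$ vertices of degree two, called *ports*, with $\mathbb E[\zeta s_u]\ge c_0$ at every port $u$.

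**Theorem 5.1.** Fix either class of priors with $\kappa>1$. There is $c>0$ such that, for all large $n$ and all $K\ge2$, some game with $L\le nK$ and $A<2K$ has the following property. For all $T\le K^{cn}$, every algorithm has

$$\mathbb E\,\mathrm{Reg}(T)\ge\big(1-O(1/n)\big)\,T$$

for some prior in the class.

*Proof sketch.* We make each true bit a noisy parity of the bits stored in three magnets. With enough sites per magnet, the full vector of true bits is easy to distinguish from a uniform vector, and the leader is paid when it passes such a test. However, a small constant fraction of the true bits is always exactly uniform. The leader therefore learns nothing until it guesses that fraction of $\sigma$ in a single round. Appendix C gives the full proofs of the lemma and the theorem. ∎

These games have polynomial learning time under type feedback, by Theorem 4.1 of Personnat et al. (2026). The transition is thus caused by observing actions in place of types.

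**Corollary 5.1.** The learning times $T^*(\varepsilon)$ are as stated in Table 1.

*Proof.* For $\kappa<1$, Theorem 4.1 gives $T^*(\varepsilon)\le(nK/\varepsilon)^{O(\log(DK))}$, and Theorem 4.3 gives the lower bounds. For $\kappa>1$, Theorem 5.1 gives the lower bound. The upper bound is the linear-bandit regret $\widetilde O(K^n\sqrt T)$ (Personnat et al., 2026, Theorem 5.1), which uses only that $U_\mu(x)$ is a known linear function of $\mu\in\mathbb R^{K^n}$. ∎

## 6 Discussion

The worst-case cost of learning from actions changes abruptly at $\kappa=1$. The location of this threshold is the same for every number of types.

### 6.1 Other Commitment Problems

Theorem 4.1 uses only two features of the game. Each decision reveals a known function of each agent's type, and the reward is a known bounded function of the decision and the observation. The theorem therefore also covers, for example, a seller who offers a separate menu to each of $n$ buyers with correlated values and has an arbitrary bounded production cost.

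### 6.2 Remaining Gaps

We do not resolve the critical case $\kappa=1$, and our exponents match only up to constant factors. The lower bounds also choose the network. A particular family, such as trees or lattices, may remain easy beyond $\kappa=1$.

## A Appendix for Section 3

### A.1 Proof of Lemma 3.1

The *angle* between nonzero complex numbers $u,u'$ is $|\arg(u/u')|$. Nonzero numbers $u_c$ whose pairwise angles are at most $\phi\le1$ lie in a sector of opening $\phi$. They therefore satisfy

$$\sum_c|u_c|\le2\Big|\sum_cu_c\Big|.\tag{1}$$

Since $\kappa<1$, we can choose $\phi\in(0,1/4]$ and $\delta>0$ with $2\kappa\tan(\phi/2)+20\delta\le\phi$. Put $\psi_e=2\tan(\phi/2)\tanh\beta_e+10\delta\beta_e$. For every vertex $i$ and edge $e_0\ni i$,

$$\sum_{e\ni i,\ e\ne e_0}\psi_e\le\phi,\qquad\sum_{e\ni i}\psi_e\le1.\tag{2}$$

**Claim A.1.** Let the nonzero numbers $u_c$ lie in a sector of opening $\phi$. Let $f_c,f'_c\in[-\beta_e,\beta_e]$ and $z\in\Omega$. Then $\sum_ce^{zf_c}u_c$ and $\sum_ce^{zf'_c}u_c$ are nonzero, and their angle is at most $\psi_e$.

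*Proof.* First let $z$ be real, and rotate so that $|\arg u_c|\le\phi/2$. The tangent of the argument of the first sum is the mean of $\tan\arg u_c$ under the distribution $P(c)\propto e^{zf_c}\,\mathrm{Re}\,u_c$. Define $P'$ in the same way from $f'$.

Let $l_-$ and $l_+$ be the minimum and maximum of $P/P'$, so that $l_+/l_-\le e^{4|z|\beta_e}$. If $P\ne P'$, bounding $(y-1)_+$ by its chord on $[l_-,l_+]$ gives

$$\mathrm{TV}(P,P')\le\frac{(l_+-1)(1-l_-)}{l_+-l_-}\le\frac{\sqrt{l_+}-\sqrt{l_-}}{\sqrt{l_+}+\sqrt{l_-}}\le\tanh(|z|\beta_e)\le\tanh\beta_e+\delta\beta_e .$$

The two means differ by at most $2\tan(\phi/2)\,\mathrm{TV}(P,P')$, and $\arctan$ is $1$-Lipschitz. So the angle is at most $2\tan(\phi/2)\tanh\beta_e+\delta\beta_e$.

Now add the imaginary part of $z$. By (1), each sum changes by at most $2\delta\beta_e<1$ times its modulus. It stays nonzero and turns by at most $\arcsin(2\delta\beta_e)\le4\delta\beta_e$. ∎

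Fix $z\in\Omega$. A *system* $Y$ consists of a set of *live* vertices and a choice for each edge $ij$ with $i$ live and $j$ not live. Such an edge is either *dropped*, or *frozen* at a value $c$, in which case it contributes the factor $e^{zJ_{ij}(\theta_i,c)}$. Different edges may be frozen at different values. Let $Z^Y$ be the sum over the live types of the product of the live fields, the factors of edges between live vertices, and the frozen factors. Let $Z^Y_{i,c}$ be its restriction to $\theta_i=c$.

We prove the following by induction on the number of live vertices.

> For every live $i$, the numbers $Z^Y_{i,c}$ with $\lambda_i(c)>0$ are nonzero. Their pairwise angles are at most the sum of $\psi_e$ over the edges $e\ni i$ that are not dropped.

By (1) and (2), this implies $Z^Y\ne0$ and proves the lemma. With no live vertices, $Z^Y=1$.

Fix $i$ and two values $c,c'$ of positive field weight. Let $j_1,\dots,j_m$ be the live neighbors of $i$. For $0\le l\le m$, form $Y_l$ by removing $i$ from the live set, freezing $ij_1,\dots,ij_l$ at $c$, and freezing $ij_{l+1},\dots,ij_m$ at $c'$. Each $Z^{Y_l}$ is nonzero by induction.

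The number $Z^Y_{i,c}$ equals $\lambda_i(c)Z^{Y_m}$ times the factors of the edges at $i$ that are frozen in $Y$. The same holds for $Z^Y_{i,c'}$, with $c'$ and $Y_0$. Each such frozen edge $e$ contributes at most $2\delta\beta_e\le\psi_e$ to the angle between them.

It remains to compare $Z^{Y_l}$ with $Z^{Y_{l-1}}$. Put $e=ij_l$, and let $Y'$ be $Y_l$ with $e$ dropped. Then

$$Z^{Y_l}=\sum_{c''}e^{zJ_{ij_l}(c,c'')}Z^{Y'}_{j_l,c''},\qquad Z^{Y_{l-1}}=\sum_{c''}e^{zJ_{ij_l}(c',c'')}Z^{Y'}_{j_l,c''}.$$

Since $e$ is dropped in $Y'$, the induction hypothesis and (2) place the nonzero numbers $Z^{Y'}_{j_l,c''}$ in a sector of opening $\phi$. Claim A.1 bounds the angle by $\psi_e$. Summing over $l$ completes the induction. ∎

### A.2 Proof of Lemma 3.2

**Step 1: Truncation.** By the Riemann mapping theorem, there is a conformal map $\varphi$ from the unit disc onto $\Omega$ with $\varphi(0)=0$ and $\varphi(r)=1$ for some $r\in(0,1)$.

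If $4\kappa<\delta(1/2)$, we instead take $r=4\kappa/\delta(1/2)$ and $\varphi(w)=w/r$. Since $J/(4\kappa)$ is $\frac12$-weak, the conclusion of Lemma 3.1 also holds on the image of this map. Thus $r=O(\kappa)$ in all cases.

For an analytic function $f$ with values in $\mathbb C^{\mathcal A}$, write $f(\varphi(w))=\sum_jb_jw^j$, and set $\mathcal Tf=\mathrm{Re}\sum_{j\le k}b_jr^j$. The map $\mathcal T$ is real-linear, and $\mathcal Tf=0$ if $f(z)=O(z^{k+1})$ at $0$. If $\|f\|_1\le2$ everywhere, Cauchy's formula gives $\|b_j\|_1\le2$. Hence

$$\|\mathcal Tf\|_1\le\frac2{1-r},\qquad\|\mathcal Tf-\mathrm{Re}f(1)\|_1\le\eta_k.\tag{3}$$

**Step 2: Conditioning.** Fix $a$ in the support of $\mu^x$, which is a product set. For each $j<i$, multiply $\lambda_j$ by the indicator of $w_j^x(\theta_j)=a_j$. The new fields are nonzero.

For a vertex set $B\ni i$, let $Z^B$ be the partition function on $G[B]$ with these fields. Define $f_B(z)\in\mathbb C^{\mathcal A}$ by

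$$f_B(z)_{a'}=\sum_{c:\ w_i^x(c)=a'}Z^B_{i,c}(z)\big/Z^B(z).$$

By Lemma 3.1, $f_B$ is analytic and $\|f_B\|_1\le2$. It depends on $a$ only through $a_{B\cap[i-1]}$, and $f_{[n]}(1)=p_i^\mu(a)$.

**Step 3: Connected expansion.** For $S\ni i$, let $\hat f_S=\sum_{i\in B\subseteq S}(-1)^{|S\setminus B|}f_B$. Möbius inversion gives $f_{[n]}=\sum_{S\ni i}\hat f_S$.

Temporarily give each edge of $G[S]$ its own variable $z_e$ near $0$. Suppose the edges with $z_e\ne0$ do not connect $S$, and choose $j\in S$ outside the component of $i$. The other components cancel in the ratio defining $f_B$, so $f_B=f_{B\cup\{j\}}$ for all $B$ with $i\in B\subseteq S\setminus\{j\}$. Hence $\hat f_S=0$ at such points.

It follows that the edges of every monomial in the Taylor series of $\hat f_S$ connect $S$. So $\hat f_S=0$ if $S$ is disconnected, and $\hat f_S(z)=O(z^{|S|-1})$ otherwise.

Set $F_S=\mathcal T\hat f_S$, extended by zero off the support. This function vanishes unless $S\in\mathcal S_k(i)$. Both claimed bounds now follow from (3). ∎

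## B Appendix for Section 4

We use the following consequence of coupling coordinates one at a time. If laws $P$ and $P'$ on $\mathcal A^n$ have sequential conditionals $p_i$ and $p'_i$, then

$$\mathrm{TV}(P,P')\le\tfrac12\sum_i\mathbb E_P\|p_i-p_i'\|_1.\tag{4}$$

### B.1 Proof of Lemma 4.1

Let $\mathbf e_{a_i}$ be the unit vector of action $a_i$. As functions of $\theta$, through $a=W^x(\theta)$, define

$$g=\sum_i\langle\tilde p_i^\mu-\tilde p_i^\nu,\ \mathbf e_{a_i}-\tilde p_i^\nu\rangle,\qquad g_0=\sum_i\langle p_i^\mu-p_i^\nu,\ \mathbf e_{a_i}-p_i^\nu\rangle .$$

The union of two sets in $\mathcal S_k(i)$ belongs to $\mathcal S_{2k}(i)$, so $g\in\mathcal V_k$. Lemma 3.2 gives $|g-g_0|\le5n\eta_k\le h^2/4$.

Conditioning the $i$th term on $a_1,\dots,a_{i-1}$ shows that $\mathbb E_\nu g_0=0$ and $\mathbb E_\mu g_0=h^2$. Hence $\langle\mu-\nu,g\rangle\ge h^2/2$.

By Cauchy–Schwarz, $|g_0|\le2n$ and $\mathbb E_\mu g_0^2\le2nh^2$. Since $h^2\le2n$, we get $|g|\le3n$ and $(\mathbb E_\mu g^2)^{1/2}\le2\sqrt n\,h$.

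Finally, let $P=\mu^x$ and $P'=(\nu')^x$. Then

$$P-P'=2\sqrt P\,(\sqrt P-\sqrt{P'})-(\sqrt P-\sqrt{P'})^2 .$$

Since $g$ is a function of $a$, we can sum this identity against $g$. Cauchy–Schwarz gives the last claim. ∎

### B.2 Proof of Theorem 4.1

Assume $T\ge3$.

**Step 1: The finite class.** Normalize each field to have sum one, and let $\xi=1/(60n^2KT^2)$. Round each field entry up to a positive multiple of $\xi$, and each interaction entry toward zero to a multiple of $\xi$. The resulting priors form $\mathcal M$. They lie in the class and have full support, and $\gamma=O(n^2K^2\log(nKT))$.

Since $\sum_{e\ni i}\beta_e\le2$, rounding one field decreases no weight and increases the total weight by a factor of at most $1+e^4K\xi$. Rounding the interactions multiplies each weight by a factor between $e^{-n^2\xi/2}$ and $e^{n^2\xi/2}$. The total variation error is therefore at most $e^4nK\xi+n^2\xi\le T^{-2}$.

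Replacing $\mu$ by its rounding changes the expected regret by at most $3$. We may thus assume $\mu\in\mathcal M$.

**Step 2: Confidence sets.** For each $\nu\in\mathcal M$, consider the processes

$$\exp\big(\Lambda_t(\nu)-\Lambda_t(\mu)\big)\qquad\text{and}\qquad\exp\Big(\tfrac12\big(\Lambda_t(\nu)-\Lambda_t(\mu)\big)+\tfrac12\sum_{s<t}H(x^s,\nu)^2\Big).$$

Both are nonnegative supermartingales starting at $1$. For the second, use $\mathbb E_{\mu^x}\sqrt{\nu^x/\mu^x}=1-H(x,\nu)^2/2$.

By Ville's inequality and a union bound, with probability at least $1-2/T$ all these processes stay below $e^\gamma$. On this event, for every $t$,

$$\mu\in\mathcal M_t\qquad\text{and}\qquad\sum_{s<t}H(x^s,\nu_t)^2\le3\gamma.\tag{5}$$

The complementary event contributes at most $2$ to the expected regret.

Write $h_t=h(x^t,\nu_t)$. Each follower uses at most $K$ actions against $x^t$. So optimism, (4) and Cauchy–Schwarz bound the regret in round $t$ by

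$$1/T+\mathrm{TV}(\mu^{x^t},\nu_t^{x^t})\le1/T+\sqrt{nK}\,h_t.\tag{6}$$

**Step 3: Counting errors.** Fix $k$, and let $y_0=\max\{\sqrt{20n\eta_k},1/T\}$. For $y\in[y_0,\sqrt{2n}]$, consider the rounds with $y<h_t\le2y$. Let $g_t$ be the witness from Lemma 4.1 for such a round.

Process these rounds in order. Put $t$ into the first bucket whose current members $s$ satisfy $\sum_sH(x^s,\nu_t)^2\le y^2/n$, and open a new bucket if there is none. By (5), there are at most $1+3\gamma n/y^2=O(\gamma n/y^2)$ buckets.

Fix one bucket, and let all sums below range over its members. Let $f_t$ be the orthogonal projection of $\mu-\nu_t$ onto $\mathcal V_k$, so $\|f_t\|_2^2\le2$. For $s<t$ we have $H(x^s,\nu_t)\le y/\sqrt n$, so Lemma 4.1 gives $|\langle f_t,g_s\rangle|\le11\sqrt n\,y\,H(x^s,\nu_t)$. Therefore

$$\sum_{s<t}\langle f_t,g_s\rangle^2\le121y^4,\qquad\langle f_t,g_t\rangle\ge y^2/2.$$

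Let $\Sigma_t=y^4I+\sum_{s<t}g_sg_s^\top$, acting on $\mathcal V_k$. Then $f_t^\top\Sigma_tf_t\le125y^4$, and Cauchy–Schwarz gives $g_t^\top\Sigma_t^{-1}g_t\ge1/500$. Each member of the bucket thus multiplies the determinant by at least $1+1/500$.

The eigenvalues of $\Sigma_t/y^4$ never exceed $1+9n^2K^nT^5$. Hence the bucket has $O(n\log(nKT)\dim\mathcal V_k)$ members. The number of rounds with $y<h_t\le2y$ is therefore at most $B/y^2$, where

$$B=O\big(n^5K^3(DK)^{4k}\log^2(nKT)\big).$$

These rounds contribute at most $2y\min\{T,B/y^2\}\le2\sqrt{BT}$ to $\sum_th_t$.

**Step 4: Balancing.** There are $O(\log(nT))$ dyadic scales above $y_0$, and the remaining rounds contribute at most $y_0T$. By (6),

$$\mathbb E\,\mathrm{Reg}(T)=O\Big(n\sqrt{K\eta_k}\,T+n^3K^2(DK)^{2k}\sqrt T\log^2(nKT)\Big).$$

Take $\varepsilon=T^{-1/(2+\alpha)}$ and $k=\lfloor2\log(1/\varepsilon)/\log(1/r)\rfloor$. Then $\eta_k\le2\varepsilon^2/(1-r)$ and $(DK)^{2k}\le\varepsilon^{-\alpha/2}$. Since $\varepsilon^{-\alpha/2}\sqrt T=\varepsilon T$, the theorem follows. ∎

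### B.3 Proof of Theorem 4.2

Let $k=O(\log(n/\varepsilon))$ be the least integer with $\eta_k\le\varepsilon/(n\sqrt A)$. Let $\xi$ be an inverse polynomial in $n/\varepsilon$, fixed below.

**Exploration.** Enumerate all $S\in\bigcup_i\mathcal S_{2k}(i)$ and all tuples $(w_j)_{j\in S}$ of maps from $\Theta$ to $\mathcal A$. There are $ne^{O(k)}=\mathrm{poly}(n/\varepsilon)$ such pairs. The strategies inducing a given tuple are described by weak and strict linear inequalities, so linear programming finds one if it exists.

Play each strategy found $\mathrm{poly}(n/\varepsilon)$ times. By Hoeffding's inequality, with probability at least $1-\varepsilon$ all the resulting empirical laws of $a_S$ have $\ell_1$ error at most $\xi$. The law of $a_S$ under $\mu^x$ depends on $x$ only through $(w_j^x)_{j\in S}$. These estimates therefore cover every $x$.

**Simulation.** Given $x$ and $i$, let $f(a)\in\{0,1\}^N$ list the indicators of all values of $a_{S\cap[i-1]}$, for $S\in\mathcal S_k(i)$. Put $B=2^{k+1}/(1-r)$. Both $N$ and $B$ are polynomial in $n/\varepsilon$. For $a'\in\mathcal A$ and $c\in[-B,B]^N$, consider

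$$c^\top\mathbb E_{\mu^x}[ff^\top]\,c-2c^\top\mathbb E_{\mu^x}\big[f\,\mathbf 1\{a_i=a'\}\big].$$

Up to an additive constant, this equals $\mathbb E_{\mu^x}(\langle c,f\rangle-p_i^\mu(a)_{a'})^2$.

Every entry of the two expectations is known to within $\xi$. Substitute the estimates, keeping the matrix symmetric, and add $N\xi I$ to it. This gives a convex quadratic that is within $4N^2B^2\xi$ of the true one on the box. Minimize it for each $a'$, and collect the predictions into a vector $\hat p_i(a)$.

The coefficients of $\tilde p_i^\mu$ lie in the box. So, for a small enough $\xi$,

$$\mathbb E_{\mu^x}\|\hat p_i-p_i^\mu\|_2^2\le\eta_k^2+8AN^2B^2\xi\le2\eta_k^2 .$$

Projecting $\hat p_i$ onto the simplex does not increase this error. Sample the actions in order from the projected vectors. By (4), the total variation error is at most $\frac n2\sqrt{2A}\,\eta_k<\varepsilon$. ∎

### B.4 Proof of Lemma 4.3

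We first treat $m=3$. Let $\Gamma=\{g\in\{\pm1\}^3:g_1g_2g_3=1\}$, a group of order four.

Attach each terminal $t_j$ to the root of its own binary tree of depth two. Label the two middle vertices by $\pm1$ and the four leaves by $\Gamma$, with leaf $g$ below middle vertex $g_1$. Add four *hubs* $h_g$, for $g\in\Gamma$. Join $h_g$ to leaf $g$ of tree $j$ by an edge of sign $g_j$. All other edges have sign $+1$.

An edge $uv$ of sign $\pm1$ has weight $1\pm\vartheta s_us_v$. Tree spins have uniform fields, and each hub has the field of a spin with mean $-1/2$. There are $25$ spins, each of degree at most three. Let $F(t)$ be the expected product of the edge weights when the spins are drawn independently from their fields.

For $f\in\Gamma$, apply the following transformation. Move leaf $g$ and hub $g$ to position $fg$, multiply the middle labels by $f_1$, and multiply $t_j$ and all spins in tree $j$ by $f_j$. This preserves the fields and the product of the edge weights. Hence $F$ is invariant under $\Gamma$, which forces $F(t)=F_0+F_1t_1t_2t_3$. Clearly $F_0=1+O(\vartheta)$.

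Expand the product over sets of edges. A set contributes to $F_1$ only if it contains all three terminal edges and has even degree at every tree vertex. It must then contain, in each tree, a path of four edges from the terminal to a hub. Thus

$$F_1=\vartheta^{12}\,\mathbb E\prod_{j=1}^3\Big(\sum_{g\in\Gamma}g_jh_g\Big)+O(\vartheta^{13}).$$

Since $\sum_gg_j=0$, we may center the hubs. By independence, the expectation equals $\sum_gg_1g_2g_3\,\mathbb E(h_g+\frac12)^3=4\cdot\frac34=3$. So $\rho=F_1/F_0\ge\vartheta^{12}$ for all small $\vartheta$. Also $\rho<1$, because $F$ is positive.

For larger $m$, chain $m-2$ such gadgets. Consecutive gadgets share one terminal, which becomes a spin with a uniform field. The claim follows from $\mathbb E_s(1+ys)(1+y's)=1+yy'$. ∎

### B.5 Proof of Theorem 4.3

**Parameters.** Let $\vartheta=\min\{\vartheta_0,\tanh\beta\}$, so that $\log(1/\vartheta)=\Theta(\log(2+1/\beta))$. Let $R$ be an odd integer in $[n^{1/4},n^{1/4}+2]$, and set

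$$b_0=\frac{12\varepsilon}{\sqrt R},\qquad m=\Big\lfloor\frac{\log(1/b_0)}{13\log(1/\vartheta)}\Big\rfloor .$$

For large $n$, we have $3\le m\le n^{1/4}$ and $m=\Omega(\log(n/\varepsilon)/\log(1/\vartheta))$.

For network priors take $q=2$, which gives $|\mathcal Q|\ge\sqrt K$. For unstructured priors take $q=\lfloor n^{1/4}\rfloor$, which gives $|\mathcal Q|\ge(nK)^{1/5}$.

**Priors.** In each copy, place one $m$-terminal parity gadget, whose terminals are spins with uniform fields. Join terminal $j$ to the reporters of site $j$. This uses at most $Rm(27+q)\le n$ followers, and the remaining followers are isolated spins.

In the prior keyed to $\sigma$, terminal $t_j$ interacts with the true bit $y_j$ through the weight $1+\vartheta't_jy_j$. The other reporter edges carry no interaction. The true bits of the copies are then independent, each copy having the law

$$2^{-m}\big(1+\rho^{m-2}(\vartheta')^m\,y_1\cdots y_m\big).$$

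Since $b_0\le\vartheta^{13m}$, we can choose $\vartheta'\le\vartheta$ so that the coefficient equals $b_0$.

For $q=2$, the network has maximum degree three and does not depend on $\sigma$. For any $q$, each vertex has at most three nonzero interactions, each of strength at most $\beta$. So the priors belong to the required class.

**Utilities.** Let $\Phi=1$ exactly when the product of the reported bits is $+1$ in a majority of the copies.

Any $m-1$ true bits of a copy are uniform. By Lemma 4.2, a strategy with $\tau(x)\ne\sigma$ produces null feedback and earns at most $1/2$.

If $\tau(x)=\sigma$, the $R$ products are independent signs with mean $b_0$. For signs with mean $y\in[0,1/\sqrt R]$, the probability of a positive majority has derivative

$$\frac R2\binom{R-1}{(R-1)/2}2^{-(R-1)}(1-y^2)^{(R-1)/2}\ge\frac{\sqrt R}6 .$$

Such a strategy therefore earns at least $1/2+2\varepsilon$. The KL divergence of the null feedback from its feedback is $-\frac R2\log(1-b_0^2)\le144\varepsilon^2$.

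**Regret.** Let $N=|\mathcal Q|^m\ge8$, and let $T_\sigma$ count the rounds with $\tau(x^t)=\sigma$. Some $\sigma$ has $\mathbb E_{\rm null}T_\sigma\le T/N$.

If $T\le N/(1152\varepsilon^2)$, the chain rule bounds the divergence between the two histories by $1/8$. Pinsker's inequality then gives $\mathbb E_\sigma T_\sigma\le T/N+T/4<T/2$. The expected regret thus exceeds $\varepsilon T$.

Finally, the bounds on $m$ and $|\mathcal Q|$ give $N/1152\ge(n/\varepsilon)^{\alpha'}$ for a small absolute $c$ and large $n$. ∎

## C Appendix for Section 5

### C.1 Proof of Lemma 5.1

We use two known results. In $p$-*percolation*, each edge is kept independently with probability $p$.

- (Goerdt, 2001.) Let $d\ge3$ and $p>1/(d-1)$. There is $c>0$ such that $p$-percolation on a uniformly random $d$-regular graph with $N$ vertices has a component of size at least $cN$, with probability tending to one as the even integer $N$ grows.
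- (Grimmett, 2006, Theorems 1.16 and 3.21.) In a magnet, $\mathbb E[s_us_v]$ is the probability that $u$ and $v$ are connected in the random-cluster model with edge parameter $1-e^{-2\beta}$ and cluster weight $2$. That model stochastically dominates $(\tanh\beta)$-percolation.

Let $p=\tanh\beta$. Choose $\xi\in(0,1)$ with $p'=(1-\xi)p+\xi p^2>1/(d-1)$. Take a random $d$-regular graph on $N$ vertices, subdivide each edge by a midpoint independently with probability $\xi$, and apply $p$-percolation.

Each original edge survives in full with probability $p'$, independently. Given the set of surviving edges, each of them is subdivided with probability $\xi p^2/p'$. By the first result, the expected maximum number of midpoints in a component is at least $c_1N$ for all large even $N$, where $c_1>0$ is a constant.

Fix a subdivided graph for which this bound holds, and make it a magnet. It has at most $dN$ midpoints. Let $X$ be the sum of their spins. The second result and Jensen's inequality give $\mathbb EX^2\ge c_1^2N^2$. Hence $\mathbb E|X|\ge2c_2N$, where $c_2=c_1^2/(2d)$.

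Let $\zeta$ be the sign of $X$, with $\zeta=1$ when $X=0$. Summing over midpoints gives $\sum_u\mathbb E[\zeta s_u]\ge2c_2N$. So at least $c_2N$ midpoints satisfy $\mathbb E[\zeta s_u]\ge c_2/d$. Taking $N=O(P+1)$ large enough proves the lemma. ∎

### C.2 Proof of Theorem 5.1

It suffices to treat network priors. Indeed, for $\kappa>1$ and large $d$ we have $(d-1)\tanh(\kappa/d)>1$, and network priors with $\beta=\kappa/d$ have weighted degree at most $\kappa$.

Take $\rho$ from Lemma 4.3 with $\vartheta=\min\{\vartheta_0,\tanh\beta\}$, and take $c_0$ from Lemma 5.1. For a large integer $M$, set

$$\omega=\rho^2c_0^3/2,\qquad C=\lceil8/\omega^2\rceil,\qquad m=CM,\qquad k_0=\lfloor M/(4eC)^2\rfloor,\qquad q=\lceil3em/k_0\rceil .$$

Then $k_0=\Theta(M)$ and $q=O(1)$. We use the inspection game with one copy.

**Step 1: Triples.** Take $3M$ indices, divided into three groups of size $M$. We assign to each site $j$ a triple $E_j$ with one index from each group, so that:

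1. For every nonempty set of at most $k_0$ sites, some index occurs an odd number of times in their triples.
2. At most $8Cm$ ordered pairs of sites, including equal pairs, have intersecting triples.

To see that this is possible, choose the triples independently and uniformly. For a given set of $k$ sites, every index occurs an even number of times only if, in each group, the sites can be matched into pairs with equal indices. There are at most $k^{k/2}$ matchings, so this has probability at most $(k/M)^{3k/2}$. Property 1 thus fails with probability at most

$$\sum_{k=1}^{k_0}\binom mk\Big(\frac kM\Big)^{3k/2}\le\sum_{k=1}^{k_0}\Big(eC\sqrt{k/M}\Big)^k\le\frac13 .$$

The expected number of pairs in property 2 is at most $m+3m^2/M\le4Cm$. By Markov's inequality, that property fails with probability at most $1/2$. Fix triples with both properties.

**Step 2: The network.** Create a magnet for each index. For each reporter at site $j$, create a four-terminal parity gadget. Its terminals are that reporter and one port from each of the three magnets in $E_j$. Use each port only once.

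This needs $3mq$ ports. By Lemma 5.1, the network has $O(M)$ vertices. Its maximum degree is at most $d$, and it does not depend on $\sigma$. Choose $M=\Theta(n)$ and add isolated spins to reach exactly $n$ followers.

**Step 3: The priors.** If $\sigma_j=(l,\chi)$, activate the gadget of reporter $l$ at site $j$, with the true bit $y_j$ as its fourth terminal value. Set all interactions in the other gadgets to zero. This prior is keyed to $\sigma$.

Summing out the gadgets leaves the magnet weights multiplied by

$$\prod_{j=1}^m\big(1+\rho^2y_j\,s_{j,1}s_{j,2}s_{j,3}\big),$$

where $s_{j,1},s_{j,2},s_{j,3}$ are the port spins of the active gadget at site $j$. The sum of this product over $y$ is constant. The magnets are therefore independent and keep their original laws. Given the magnets, the bits $y_j$ are independent with means $\rho^2s_{j,1}s_{j,2}s_{j,3}$.

Let $I$ be a nonempty set of at most $k_0$ sites. By property 1, some magnet contributes an odd number of spins to the conditional mean of $\prod_{j\in I}y_j$. Flipping all spins of that magnet preserves its law, so $\mathbb E\prod_{j\in I}y_j=0$. Hence *any $k_0$ true bits are independent and fair.*

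**Step 4: The leader's utility.** Let $\Phi(y)=1$ exactly when

$$\max_{z\in\{\pm1\}^{3M}}\ \sum_{j=1}^my_j\prod_{i\in E_j}z_i\ \ge\ \omega m .$$

For uniform $y$, Hoeffding's inequality gives $\Pr[\Phi=1]\le2^{3M}e^{-\omega^2m/2}\le e^{-M}$.

For the true bits, take $z_i$ to be the function $\zeta$ of magnet $i$. Each summand has mean at least $\rho^2c_0^3=2\omega$. Summands with disjoint triples are independent, so property 2 bounds the variance of the sum by $8Cm$. By Chebyshev's inequality, a strategy with $\tau(x)=\sigma$ earns at least $1-8/(\omega^2M)$.

**Step 5: Regret.** Call $x$ *informative* for $\sigma$ if $\tau(x)$ agrees with $\sigma$ at $k_0$ or more sites. By Step 3 and Lemma 4.2, any other strategy produces exactly the null feedback and earns at most $e^{-M}$.

Draw $\sigma$ uniformly from $\mathcal Q^m$. Since $|\mathcal Q|\ge qK/3$, a fixed strategy is informative with probability at most

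$$\binom m{k_0}|\mathcal Q|^{-k_0}\le\Big(\frac{3em}{k_0qK}\Big)^{k_0}\le K^{-k_0}.$$

For each $\sigma$, the real run of an algorithm can be coupled with its null run until the first informative strategy is played. The law of the null run does not depend on $\sigma$. So, on average over $\sigma$, the probability of playing an informative strategy within $T$ rounds is at most $TK^{-k_0}$.

Consequently, for some $\sigma$,

$$\mathbb E\,\mathrm{Reg}(T)\ \ge\ T\Big(1-\frac8{\omega^2M}-e^{-M}-TK^{-k_0}\Big).$$

Since $M$ and $k_0$ are both $\Theta(n)$, this is $(1-O(1/n))T$ whenever $T\le K^{k_0/2}$. ∎
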